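\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\Mcr}{\overline{M}^{\mathrm{cr}}}
\newcommand{\Mb}{\overline{M}_{\bb}}
\newcommand{\sMb}{\overline{\mathcal{M}}_{\bb}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Mo}[1]{\overline{M}_{0,#1}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
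\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\title[KSBA moduli of marked cubic surfaces for all weights]{Fineness and normality of the KSBA moduli of marked cubic surfaces for all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang--Schaffler--Wu showed that the KSBA compactification of the moduli space of marked cubic surfaces is fine and smooth when each of the $27$ lines has weight $\frac19+\epsilon$. We allow arbitrary weights on the lines. For every weight vector, we prove that the compactification is a fine and normal moduli space, and we list the singularities that occur, which are all toric. When all the weights exceed $\frac19$, we identify it with an explicit blow up of Naruki's compactification and determine when it is smooth. In particular, it is smooth for every constant weight, and singular on a nonempty open set of weights.
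\end{abstract}

\maketitle

\section{Introduction}

The $27$ lines on a smooth cubic surface $S$, known since Cayley and Salmon \cite{Cay}, give natural coordinates on the moduli space $M$ of marked cubic surfaces. Using the cross-ratios of the tritangent planes, Naruki \cite{Nar} constructed a smooth compactification $\Mcr$ of $M$. Its boundary has simple normal crossings. It consists of $36$ divisors $\Delta_\alpha$, indexed by the roots of $E_6$ up to sign, and $40$ divisors $\Delta_\Theta$, indexed by the subsystems of type $A_2^3$.

The lines also give modular compactifications, in the sense of Koll\'ar, Shepherd-Barron, and Alexeev \cite{KSB,Ale,Kol}. Assign a rational weight $b_\ell\in(0,1]$ to each line $\ell$, and write $\bb D=\sum b_\ell\ell$. We call $\bb$ \emph{admissible} if $K_S+\bb D$ is ample. Then, the pairs $(S,\bb D)$ and their stable degenerations are parametrized by a KSBA compactification $\Mb$.

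For constant weight $1$, Hacking--Keel--Tevelev \cite{HKT} identified $\Mb$ with a smooth blow up $\Mt$ of $\Mcr$. For constant weight $\frac19+\epsilon$, Gallardo--Kerr--Schaffler \cite{GKS} proved that the normalization of $\Mb$ is $\Mcr$, and Fang--Schaffler--Wu \cite{FSW} showed that $\Mb$ itself is smooth and fine. Schock \cite{Sch} described the normalization for all constant weights. More recently, Kim \cite{Kim} computed the wall crossings when one line is heavier than the other $26$, whose common weight exceeds $\frac19$. The general wall crossing theorems \cite{ABIP,MZ} relate the normalizations for different weights.

In this paper we consider the whole $27$-dimensional domain of weights, and we do not normalize. To state the result, we need some notation. For a graph $G$ on $\{1,2,3,4\}$, let $A_G$ be the blow up of $\mathbb{A}^4$ along the ideal $\prod_{ij\in G}(t_i,t_j)$. A root $\alpha$ determines two sextuples of disjoint lines $\Sigma_\alpha^\pm=\{\ell:\alpha\cdot\ell=\pm1\}$. For orthogonal roots $\alpha,\beta$, let $J_{\alpha\beta}$ be the set of the four lines orthogonal to neither of them, and let $m_{\alpha\beta}$ be the unique line meeting these four. Writing $\bb(I)=\sum_{\ell\in I}b_\ell$, we say that $\{\alpha,\beta\}$ is \emph{heavy} if
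\[
\bb(J_{\alpha\beta})>1\qquad\text{and}\qquad b_{m_{\alpha\beta}}+\bb(\Sigma)>1\ \text{ for each }\Sigma\in\{\Sigma_\alpha^+,\Sigma_\alpha^-,\Sigma_\beta^+,\Sigma_\beta^-\}.
\]

\begin{theorem}[=Theorems \ref{thm:fine}+\ref{thm:normal}+\ref{thm:smooth}]\label{thm:main}
Let $\bb$ be any admissible weight vector.
\begin{enumerate}
\item Every stable pair parametrized by $\Mb$ has trivial automorphism group, so $\Mb$ is a fine moduli space.
\item $\Mb$ is normal, and it is locally analytically isomorphic to open subsets of the toric varieties $A_G$. Every singularity of every $A_G$ occurs for a nonempty open set of weights.
\item If $b_\ell>\frac19$ for all $\ell$, then $\Mb$ is the blow up of $\Mcr$ along the product of the ideals of the surfaces $\Delta_\alpha\cap\Delta_\beta$ with $\{\alpha,\beta\}$ heavy. It is smooth if and only if no triple of mutually orthogonal roots contains exactly two heavy pairs.
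\end{enumerate}
In particular, for every constant weight $c\in(\frac19,1]$ the KSBA compactification is smooth and fine. It equals $\Mcr$ for $c\le\frac14$ and $\Mt$ for $c>\frac14$.
\end{theorem}

So the fineness in \cite{FSW} holds for all weights, while the smoothness does not. This differs from the case of weighted pointed rational curves, whose moduli spaces are always smooth \cite{Has}.

We do not classify the stable pairs of weight $\bb$. Instead, we use the rational functions given by the $27$ conic bundles on $S$. The key point (Proposition~\ref{prop:lead}) is that their leading terms on a stable limit do not depend on the smoothing. This is proved by an argument in the spirit of Zariski's lemma, and it implies fineness. A first order version shows that certain cross-ratios separate points and tangent vectors in the fibers of the normalization, and the combinatorics of $E_7$ provides enough of them (Section~\ref{sec:normal}). Part (3) also uses an extension lemma for pluricanonical forms (Section~\ref{sec:smooth}). Our main input is the weight one family of \cite{HKT}. The results of \cite{FSW} are not used.

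The base field is $\CC$.

\section{Fineness of the moduli space}\label{sec:fine}

\subsection{Preliminary definitions}\label{ss:prelim}

\begin{definition}
Let $\bb$ be admissible and $v=(K_S+\bb D)^2$. The stack $\mathcal{SP}(\bb,2,v)$ of marked stable surface pairs is a proper Deligne--Mumford stack with projective coarse moduli space \cite[Chapter~8]{Kol}. Let $M_\times\subseteq M$ be the locus of cubics without Eckardt points. We denote by $\sMb$ the reduced closure of the image of $M_\times$ in $\mathcal{SP}(\bb,2,v)$, and by $\Mb$ its coarse moduli space.
\end{definition}

Isomorphisms of pairs preserve each marked divisor $D_\ell$. In a family, near the generic points of $D_\ell$ in a fiber, the morphism is smooth and $\cD_\ell$ is a relative Cartier divisor.

View $S$ as the blow up of $\PP^2$ at $p_1,\dots,p_6$, with lines $E_i$, $l_{ij}$, and $C_i$ (the conic missing $p_i$). Roots are taken up to sign, and we write $ij=e_i-e_j$ and $ijk=h-e_i-e_j-e_k$. A \emph{triangle} is a triple of coplanar lines. A line outside a triangle meets exactly one of its sides. A \emph{pair over $\alpha$} is a pair of lines with difference $\pm\alpha$. Under $W(E_6)$, any two orthogonal roots can be put in the position
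\begin{equation}\label{eq:std}
\alpha=12,\quad\beta=34,\quad J_{\alpha\beta}=\{l_{13},l_{14},l_{23},l_{24}\},\quad m_{\alpha\beta}=l_{56}.
\end{equation}
Then $\{\alpha,\beta\}^\perp$ is the system $A_3$ with simple roots $125,56,345$, and it is orthogonal to $J_{\alpha\beta}$ and $m_{\alpha\beta}$.

For a line $m$, the pencil $|-K_S-m|$ has five reducible conics. Three of them define a \emph{conic function} $f=(F_0,F_\infty,F_1)$, the coordinate on the pencil with value $i$ on $F_i$. We will often use
\begin{gather*}
f_1=(l_{15}+E_5,\ l_{13}+E_3,\ l_{14}+E_4),\qquad f_3=(l_{13}+E_1,\ l_{35}+E_5,\ l_{23}+E_2),\\
f_5=(l_{35}+E_3,\ l_{15}+E_1,\ l_{56}+E_6),
\end{gather*}
which belong to the lines $C_1,C_3,C_5$. Their divisors add up to zero, so
\begin{equation}\label{eq:rho}
\rho:=f_1f_3f_5
\end{equation}
is a function on $M$.

For a triangle $T$ and $m\in T$, let $c_T$ be the cross-ratio of the four reducible conics in $|-K_S-m|$ other than $T-m$. It does not depend on $m$, and the $45$ functions $c_T$ embed $\Mcr$ in $(\PP^1)^{45}$. We recall the following from \cite{Nar,HKT}. The roots orthogonal to $T$ form a system $D_4$, which splits into three orthogonal quadruples attached to the values $0,1,\infty$. The zero divisor of $c_T$ is reduced. It consists of the $\Delta_\alpha$ with $\alpha$ in the first quadruple, and of the $\Delta_\Theta$ such that each factor of $\Theta=\Theta_1\times\Theta_2\times\Theta_3$ meets this $D_4$ in exactly one root, which lies in that quadruple.

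The divisors $\Delta_\Theta\cong(\PP^1)^3$ are pairwise disjoint, and the $k$-th coordinate is $c_T$ for any $T\perp\Theta_k$. A \emph{$k$-ruling} is a curve in $\Delta_\Theta$ along which only this coordinate varies. Moreover, $\Delta_\alpha$ meets $\Delta_\Theta$ exactly when $\alpha\in\Theta$. It meets another $\Delta_\beta$ exactly when $\alpha\perp\beta$, and then $\Delta_\alpha\cap\Delta_\beta\cong\Mo5$.

Finally, a \emph{smoothing} of a stable pair $X$ is a stable family over a smooth pointed curve, with general fiber in $M_\times$ and central fiber identified with $X$. If $t$ is a local parameter and $Z$ is a component of $X$, the \emph{leading term} of a conic function $f$ is $f_Z=(t^{-\ord_Zf}f)|_Z$.

\subsection{The stable pairs of weight one}\label{ss:one}

We collect what we need from \cite[Theorem~1.5, Sections~9--10]{HKT}; see also \cite{Sek}. The fibers of the family below are worked out in \cite{Sch}.

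\medskip\noindent\textbf{(A)} Let $Y\to M$ be the complement of the lines in the universal cubic surface. Let $\Yb\to\Mcr$ be its closure in the product of projective lines given by all the $c_T$ and all the conic functions. Then $\Yb$ is smooth with simple normal crossing boundary. The boundary divisors $\Delta(r)$ are indexed by the subsystems $r\subseteq E_7$ of types $A_1,A_2,A_3^2,A_7$, which we call \emph{rays}. A set of rays is a \emph{simplex}, that is, the divisors have a common point, exactly when its members are pairwise orthogonal or nested, with the exception of seven orthogonal $A_1$'s.

The positive roots of $E_7$ are those of $E_6$ together with the $27$ lines, and two lines are orthogonal exactly when they meet. So the rays are as follows.
\[
\begin{array}{l|l|l}
\text{ray}&\text{subsystem}&\text{image in }\Mcr\\\hline
\ell&A_1\text{: a line}&\Mcr\\
\alpha&A_1\text{: a root of }E_6&\Delta_\alpha\\
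P&A_2\text{: }\alpha\text{ and a pair }P\text{ over }\alpha&\Delta_\alpha\\
Q_\alpha&A_7\text{: }\{\alpha\}\cup\alpha^\perp\cup\Sigma_\alpha^+\cup\Sigma_\alpha^-&\Delta_\alpha\\
\Theta_k&A_2\text{: a factor of }\Theta&\Delta_\Theta\\
R&A_3^2\text{: }(\Theta_i\cup U)\times(\Theta_j\cup U')&\Delta_\Theta\\
H_{\alpha\beta}&A_3^2\text{: }(\{\alpha,\beta\}\cup J_{\alpha\beta})\times\{\alpha,\beta\}^\perp&\Delta_\alpha\cap\Delta_\beta
\end{array}
\]
Here $U,U'$ are triples of disjoint lines with differences in $\Theta_i,\Theta_j$, and each line of $U$ meets each line of $U'$. For $\{i,j,k\}=\{1,2,3\}$, we say that $\Theta_k$ and $R$ have \emph{type $k$}. The pullbacks of $\Delta_\alpha$ and $\Delta_\Theta$ are reduced, and we regard $H_{\alpha\beta}$ as lying over both $\alpha$ and $\beta$.

A simplex has at most one ray of type $A_3^2$, at most one $Q_\alpha$, and at most two pairs. If it has two pairs, then it has no ray $H_{\alpha\beta}$. If it has a ray of type $k$, then it has no pair and no $H_{\alpha\beta}$ over a root of $\Theta_k$.

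\medskip\noindent\textbf{(B)} The following isomorphisms respect boundaries. For $r$ of type $A_2$ we have $\Delta(r)\cong\Mo4\times\Mo7$, and the boundary of the first factor is cut by the roots of $r$. For orthogonal $r,r'$ of type $A_2$ we have $\Delta(r)\cap\Delta(r')\cong\Mo4\times\Mo4\times\Mo5$. For $r$ of type $A_3^2$ we have $\Delta(r)\cong\Mo5\times\Mo5\times\Mo4$. Here the boundaries of the first two factors are cut by the rays inside the two copies of $A_3$, and that of the third by the $A_1$ orthogonal to $r$ and the two $A_7$'s containing $r$.

\medskip\noindent\textbf{(C)} Let $\Mt\to\Mcr$ be the blow up of the intersections of the $\Delta_\alpha$, in increasing order of dimension. Equivalently, it is the blow up of the product of the ideals of all the $\Delta_\alpha\cap\Delta_\beta$. The closure of $Y$ in $\Yb\times_{\Mcr}\Mt$ is flat over $\Mt$ with reduced fibers. It is toroidal away from the Eckardt points, which are smooth points of fibers where the lines of a triangle have an ordinary triple point. Apart from these points, the strata of a fiber are indexed by the cells of the corresponding fiber of the map of cone complexes of $\Yb\to\Mcr$. Blowing up the Eckardt points gives the family $(\cX^1,\cD^1)\to\Mt$ of stable pairs of weight one. In it, each line is a family of stable $10$-pointed rational curves.

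So a component $Z$ of a fiber of $\cX^1$ is of one of two kinds.
\begin{itemize}
\item $Z$ maps birationally onto a surface in $\Yb$. Let $\sigma(Z)$ be the set of rays whose divisors contain this surface. It has exactly one ray over each boundary divisor of $\Mcr$ through the base point. The exception is that if $H_{\alpha\beta}\in\sigma(Z)$, there may be one further ray over either $\alpha$ or $\beta$.
\item $Z$ is an \emph{Eckardt plane}, that is, $\PP^2$ with three marked lines and one double curve in general position. We let $\sigma(Z)$ be the simplex of the component it is attached to.
\end{itemize}
We write $Z^\circ$ for the complement in $Z$ of the lines and the double curves.

\medskip\noindent\textbf{(D)} Each boundary curve $C$ of $Z$ has an \emph{order vector} $v\in\mathbb{Z}^{27}$, such that $\ord_Cf_Z=\sum n_\ell v_\ell$ if $\dv f=\sum n_\ell\ell$. A curve on the line $\ell$ has $v=\one_\ell$, where $\one_I$ denotes the indicator vector of $I$. If $Z$ is not an Eckardt plane, such a curve exists when $\sigma(Z)\cup\{\ell\}$ is a simplex.

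The double curves not lying on Eckardt planes come from the minimal ways of enlarging $\sigma(Z)$ to a simplex containing one of the sets below. We list $\pm v$ next to each set, writing $\Sigma=\Sigma_\alpha^+$, $J=J_{\alpha\beta}$, $H=H_{\alpha\beta}$, and $P'$ for a pair over $\beta$:
\begin{equation}\label{eq:vectors}
\begin{array}{ll@{\qquad}ll}
\{\alpha,P\}&\one_P&\{\Theta_i,\Theta_j\}&\one_U-\one_{U'}\\
\{\alpha,Q_\alpha\}&\one_\Sigma&\{H,\alpha,\beta\}&\one_J\\
\{P,Q_\alpha\}&\one_\Sigma-\one_P&\{H,Q_\alpha,\beta\}&\one_\Sigma-\one_J\\
\{\Theta_i,R\}&\one_U&\{H,Q_\alpha,P'\}&\one_\Sigma-\one_{J\setminus P'}
\end{array}
\end{equation}
Indeed, these are the minimal sets of rays in a simplex, other than lines, whose images are linearly dependent, and $v$ is the combination with zero image. To compute it, note that in the fan of \cite{HKT} the primitive vector of a ray of type $A_2$ is the sum of the vectors of its roots. For type $A_3^2$ one sums over either factor, and $Q_\alpha=\alpha+\one_\Sigma$.

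\begin{lemma}\label{lem:slope}
Let $v$ be a vector in \eqref{eq:vectors} and $m$ a line, with $m\ne m_{\alpha\beta}$ if $H$ is involved. Then, the values of $v$ on the reducible conics of $|-K_S-m|$ differ by at most $1$.
\end{lemma}

\begin{proof}
A reducible conic has at most one line in a set of disjoint lines, and at most one in $J$ if $m\neq m_{\alpha\beta}$. This settles $\one_P,\one_\Sigma,\one_U,\one_J$. Lines in different conics of the pencil are disjoint, so $\one_U-\one_{U'}$ cannot take both values $1$ and $-1$. The other vectors are $\one_\Sigma-\one_I$ with $I\subseteq\Sigma_\alpha^+\cup\Sigma_\alpha^-$. If $\alpha\cdot m\ne0$, then $\one_\Sigma$ has the same value on the five conics. If $\alpha\cdot m=0$, then a conic containing a line of $I$ has exactly one line in $\Sigma$, so the values are $0$ or $1$.
\end{proof}

\subsection{Proof of fineness}

We first compare weight $\bb$ with weight one. Let $B$ be a smooth variety with morphisms to $\sMb$ and $\Mt$, which on a dense open set come from the same map to $M_\times$. Let $(\cX,\bb\cD)$ and $(\cX^1,\cD^1)$ be the two families over $B$. For $q$ large and divisible, let $\cV$ and $\cV^1$ be the direct images of $q(K_{\cX/B}+\bb\cD)$ and $q(K_{\cX^1/B}+\cD^1)$.

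\begin{lemma}\label{lem:compare}
We have $\cV\subseteq\cV^1$, and the birational map $\cX\dashrightarrow\cX^1$ restricts to an open immersion $j\colon\cX\setminus\cD\to\cX^1\setminus\cD^1$.
\end{lemma}

\begin{proof}
Both total spaces are normal. Let $t$ be an equation of a prime divisor of $B$, near its generic point. Both pairs remain log canonical after adding $\{t=0\}$. So, if $s$ is a section of $\cV$ or $\cV^1$, the form $s\wedge(dt/t)^q$ has at most logarithmic poles along every divisorial valuation. The fibers are reduced, hence $s$ is regular along the vertical divisors of the other family.

This gives $\cV\subseteq\cV^1$, and it shows that the sections of $\cV^1$ are regular sections of the line bundle $qK_{\cX/B}$ on $\cX\setminus\cD$. They generate it because those of $\cV$ do, so they define the morphism $j$. The projection $\cX^1\dashrightarrow\cX$ given by $\cV$ is regular on the image of $j$ and is a left inverse of $j$. So $j$ is a dominant immersion, hence open.
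\end{proof}

Therefore, the components and the double curves of a fiber $X_y$ are birational to some of those of $X^1_y$. We say that these components of $X^1_y$ \emph{survive}, and we use for the components of $X_y$ the terminology of Section~\ref{ss:one}. A component survives exactly when $\cV$ defines a generically finite map on it. In particular, it still survives if the weights are increased.

\begin{proposition}\label{prop:lead}
Let $(X,\bb D)$ be parametrized by $\Mb$. Up to scalars, the leading terms $f_Z$ of the conic functions do not depend on the smoothing of $X$.
\end{proposition}

\begin{proof}
Away from the double curves, $\dv f_Z$ is determined by the $D_\ell$. So we must show that the orders $s(Z,C)=\ord_Cf_Z$ along the double curves agree with the orders $s'(Z,C)$ given by a second smoothing. Let $L=K_X+\bb D$. Principal divisors have degree zero, so
\begin{equation}\label{eq:degree}
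\sum_{C\subseteq Z}(L\cdot C)\bigl(s(Z,C)-s'(Z,C)\bigr)=0\qquad\text{for every }Z.
\end{equation}
Near a general point of $C\subseteq Z\cap Z'$, the first smoothing is $\xi\eta=t^{\lambda_C}$ with $\lambda_C>0$ and $Z=\{\eta=t=0\}$. There $f$ is a unit times $t^{\ord_Zf}\xi^{s(Z,C)}$. Hence $s(Z',C)=-s(Z,C)$, likewise for $s'$, and
\[
\ord_{Z'}f-\ord_Zf=\lambda_Cs(Z,C).
\]
Multiplying \eqref{eq:degree} by $\ord_Zf$ and summing over $Z$, we obtain
\begin{equation}\label{eq:energy}
\sum_C\lambda_C(L\cdot C)\,s_C(s_C-s'_C)=0,
\end{equation}
where $s_C,s'_C$ are computed on the same side of $C$.

The roots $\alpha$ such that $\Delta_\alpha$ contains the limit point of the first smoothing lie in an orthogonal quadruple. So the corresponding lines $m_{\alpha\beta}$ lie in one triangle $T$, the one orthogonal to the quadruple. Let $T'$ be such a triangle for the second smoothing.

Suppose first that $f$ belongs to a line outside $T\cup T'$. If $C$ lies on an Eckardt plane for either smoothing, then it is the only double curve of that component, so $s_C=s'_C$ by \eqref{eq:degree}. Otherwise $s_C,s_C'\in\{0,\pm1\}$ by Lemma~\ref{lem:slope}. So every term of \eqref{eq:energy} is nonnegative, and $s'_C=s_C$ whenever $s_C\ne0$. Exchanging the two smoothings gives $s=s'$.

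Now suppose that $f$ belongs to a line of $T\cup T'$. After relabeling, $\dv f=\dv f_1$ and this line is $C_1$. The stabilizer $W(D_5)$ of $C_1$ contains a group $(\mathbb{Z}/2)^4$ which fixes the five reducible conics and acts simply transitively on the $16$ lines disjoint from $C_1$. At most three of these lines are in $T\cup T'$. So we can relabel by an element of this group in such a way that $C_3,C_5\notin T\cup T'$. Then $s=s'$ for $f_3$ and $f_5$, hence for $f_1$ by \eqref{eq:rho}.
\end{proof}

\begin{theorem}\label{thm:fine}
Every pair $(X,\bb D)$ parametrized by $\Mb$ has trivial automorphism group. Hence $\sMb=\Mb$ is a fine moduli space.
\end{theorem}

\begin{proof}
Fix a smoothing and an automorphism $g$. Changing the identification of the central fiber by $g$ gives a second smoothing. So $g^*f_{gZ}$ is proportional to $f_Z$ by Proposition~\ref{prop:lead}.

A conic function $f$ restricts to a rational map $f|_Z\colon Z\dashrightarrow\PP^1$, possibly constant. We claim that $g^*(f|_{gZ})=f|_Z$. Suppose first that $f_Z$ or $(1-f)_Z$ is nonconstant. After permuting $0,1,\infty$, we may assume that they are not proportional. Then $f|_Z=cf_Z$, where $c,c'$ are the unique constants with $cf_Z+c'(1-f)_Z=1$, and the claim follows.

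Suppose instead that both are constant. Then $f$ has order zero along each double curve $C\subseteq Z\cap Z'$, so it is a morphism to $\PP^1$ near a general point of $C$. So the constant $f|_Z$ is the value of $f|_{Z'}$ on $C$, and the claim for $Z'$ implies the claim for $Z$. As $X$ is connected in codimension one, this proves the claim unless all the components are of the second kind. In that case $f$ has the same constant value on all of them, and the claim holds too.

Hence the rational map $X\dashrightarrow\Yb$ is $g$-invariant. It is generically injective on the union of the components which are not Eckardt planes, and it contracts the Eckardt planes to distinct points. So $g$ is the identity on the former and preserves each of the latter. On an Eckardt plane, remove the double curve. The affine linear equations of the three marked lines are leading terms of conic functions, so $g$ rescales them. They satisfy a unique linear relation with $1$, whose coefficients are all nonzero. So $g$ is the identity there as well.

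A Deligne--Mumford stack with trivial stabilizers coincides with its coarse moduli space, which gives the last statement.
\end{proof}

\section{Normality of the moduli space}\label{sec:normal}

\subsection{Preliminaries on the normalization}

Let $\nu\colon M^\nu\to\Mb$ be the normalization. Fix $x\in M^\nu$, and let $(X,\bb D)$ be the corresponding pair. Let $B$ be a smooth projective variety mapping birationally to $M^\nu$ and $\Mt$. The fiber $\Phi\subseteq B$ over $x$ is connected. For each $y\in\Phi$, Lemma~\ref{lem:compare} identifies the components of $X$ with components of $X_y^1$.

\begin{definition}
A rational function on $M$ is \emph{visible} at $x$ if it is a morphism to $\PP^1$ near $\nu^{-1}(\nu(x))$, it takes a single value on this set, and its differential at $x$ vanishes on $\ker d\nu_x$.
\end{definition}

\begin{lemma}\label{lem:zmt}
Let $\varphi$ be a tuple of functions visible at $x$ which generate $\CC(M)$, and let $W\subseteq(\PP^1)^n$ be the closure of its image. If $W$ is normal at $\varphi(x)$ and $x$ is isolated in its fiber, then $\nu$ is an isomorphism over a neighborhood of $\nu(x)$, and $\varphi$ is an open immersion near $x$.
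\end{lemma}

\begin{proof}
The second assertion is Zariski's Main Theorem. The local ring of any point of $\nu^{-1}(\nu(x))$ then dominates $\mathcal{O}_{W,\varphi(x)}=\mathcal{O}_{M^\nu,x}$, so this point is $x$ by separatedness. Also $\ker d\nu_x=0$. So the finite birational morphism $\nu$ is a closed immersion, hence an isomorphism, over a neighborhood of $\nu(x)$.
\end{proof}

For a component $Z$ of $X^1_y$, let $\Lambda(Z)$ be the span of its order vectors. We say that $Z$ \emph{separates} two reducible conics of a pencil if some vector in $\Lambda(Z)$ has different values on them.

\begin{lemma}\label{lem:visible}
Let $\varphi$ be a function on $M$ which is a product of conic functions. Suppose that a component $Z$ of $X$ separates $F_0$ from $F_1$ for each factor $(F_0,F_\infty,F_1)$. Then $\varphi$ is regular and visible at $x$.
\end{lemma}

\begin{proof}
We first describe a conic function $f$, with divisor $\sum n_\ell\ell$, on the family $\cX\to M^\nu$ near a general point $z$ of a curve in $Z$. If the family is smooth at $z$, divide $f$ by a local equation of $\sum n_\ell\cD_\ell$. If $z$ lies on a double curve, the family is analytically the product of a disc and $\{\xi\eta=\tau\}$, with $\tau$ a function on the base and $\eta=0$ on $Z$. In this case divide $f$ by $\xi^s$, where $s$ is its winding number on the nearby annuli.

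In both cases the quotient has a vertical divisor, with the same order along all the components over a given prime divisor of the base. By normality, it is a unit times a meromorphic function $c$ on the base. One can take for $c$ its restriction to a section through a smooth point of $Z$. Up to a unit, $c$ is locally constant in $z$, hence independent of $z$. Put $u=f/c$, so that $u|_Z$ is the leading term $f_Z$.

Now restrict to a tangent vector $\Spec\CC[\varepsilon]\to M^\nu$ in $\ker d\nu_x$. The family and the $\cD_\ell$ become trivial. In particular $\tau$ restricts to zero, and on the branch $\eta=0$ the function $\xi$ generates the ideal of the relative singular locus. So $u$ restricts to $f_Z(1+\varepsilon\psi)$, where $\psi$ is regular in codimension one on the normalization of $Z$. Hence $\psi$ is constant.

Let $f$ be a factor of $\varphi$, and write $f=cu$ and $1-f=c'u'$ as above. By assumption $u/u'$ is nonconstant on $Z$. Evaluating $cu+c'u'=1$ along two general sections through $Z$ shows that $c,c'$ are regular at $x$. So $f$ is regular at a general point of $Z$, and therefore $\varphi$ is regular at $x$. The same relation determines $cu$ from $u,u'$ up to scalars, over both $\CC$ and $\CC[\varepsilon]$. Thus $f$ is constant along the tangent vector. By Proposition~\ref{prop:lead}, the argument applies at all the points over $\nu(x)$ and gives the same function $f|_Z$. So $\varphi$ is visible.
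\end{proof}

\begin{lemma}\label{lem:contract}
Let $\Gamma\subseteq B$ be an irreducible complete curve. Suppose that, for general $y\in\Gamma$, the interiors $Z^\circ$ of the surviving components of $X_y^1$ lie in finitely many isomorphism classes. Then $\Gamma$ is contracted in $M^\nu$.
\end{lemma}

\begin{proof}
After a finite base change, $\Gamma$ is smooth and the normalized surviving components form families of stable pairs $(Z,\partial Z)$ over $\Gamma$. Such a pair is the log canonical model of $Z^\circ$. So, after a further base change, these families are generically trivial, hence trivial by separatedness. Restricting forms to them embeds $\cV|_\Gamma$ in a trivial vector bundle, so $\deg\cV|_\Gamma\le0$. On the other hand, for a family of stable pairs of maximal variation and $q$ divisible enough, $\det\cV$ is big \cite[Section~7]{KP}. A pair has finitely many markings, so $\Gamma$ is contracted.
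\end{proof}

We now introduce coordinates near $\Delta_\alpha\cap\Delta_\beta$, in the position \eqref{eq:std}. Denote the points of $m=l_{56}$ by the lines which cut them. Let $w$ be a coordinate on $m$ with $w(l_{13})=0$ and $w(E_5)=\infty$. For $(\ell_1,\ell_2,\ell_3)=(E_6,l_{12},l_{34})$ put
\[
a_i=w(l_{23})/w(\ell_i),\qquad a_i'=w(l_{14})/w(\ell_i).
\]
On $m$ we have $f_1=w(l_{14})/w$, $f_3=w/w(l_{23})$, and $f_5=1$. So $\rho=w(l_{14})/w(l_{23})=a_i'/a_i$.

\begin{lemma}\label{lem:seven}
The seven points $l_{13},l_{14},l_{23},E_5,\ell_1,\ell_2,\ell_3$ of $m$ define a birational map from $M$ to $M_{0,7}$. The function $a_i$ (resp.\ $a_i'$) is a $c_T$ with $T\perp\alpha$ (resp.\ $T\perp\beta$). Near $\Delta_\alpha\cap\Delta_\beta$, these six functions cut out this surface, and $\dv\rho=\Delta_\beta-\Delta_\alpha$.
\end{lemma}

\begin{proof}
Put $l_{56}$ at infinity in $\PP^2$. The seven points give $p_5,p_6$ and the directions of five sides of the quadrangle $p_1p_2p_3p_4$. These determine the quadrangle up to translation and dilation, which proves the first claim.

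The lines $l_{13},l_{23},E_5,\ell_i$ are disjoint. Together with $m$, they are conjugate under $W(E_6)$ to $E_1,\dots,E_4$ and $C_6$. The cross-ratio of $p_1,\dots,p_4$ on the conic $C_6$ is that of their projections from $p_5$. So $a_i=c_T$, and the roots orthogonal to both $T$ and $m$ are the differences of the four lines. The only ones in $\{\alpha,\beta\}\cup\{\alpha,\beta\}^\perp$ are $\alpha$ and $\delta_i=E_5-\ell_i$, and they belong to the quadruple of the value $0$. The same holds for $a_i'$, with $\beta$ in place of $\alpha$.

So, near the surface, $\dv a_i=\Delta_\alpha+\Omega_i$ and $\dv a'_i=\Delta_\beta+\Omega_i$. Here $\Omega_i$ is the sum of $\Delta_{\delta_i}$ and of the $\Delta_\Theta$ whose factor in $\{\alpha,\beta\}^\perp$ contains $\delta_i$. The $\delta_i$ are the simple roots $56,125,345$, while the boundary divisors through one point of the surface involve a subsystem of $\{\alpha,\beta\}^\perp$ of rank at most $2$. So the $\Omega_i$ have no common point on the surface.
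\end{proof}

We write $\rho_{\alpha\beta}$ for $\rho$, computed after putting $\alpha,\beta$ in the position \eqref{eq:std}. Two choices differ by a unit near $\Delta_\alpha\cap\Delta_\beta$, which is constant on this complete surface. On $\Mt$, the function $\rho_{\alpha\beta}$ is a morphism to $\PP^1$ near the preimage of the surface.

Let $Z$ be a component which is not an Eckardt plane. We call it a \emph{tube} for $\alpha,\beta$ if $H_{\alpha\beta}\in\sigma(Z)$, a \emph{corner} for $\alpha,\beta$ if $\sigma(Z)$ has pairs over both $\alpha$ and $\beta$, and \emph{ordinary} if it is neither a tube nor a corner. Over $\Delta_\Theta$, the \emph{type} of a component is that of its ray over $\Theta$.

\begin{lemma}\label{lem:constant}
Let $Z$ vary over the general points of a curve $\Gamma\subseteq B$. Then $Z^\circ$ has finitely many isomorphism classes in each of the following cases:
\begin{enumerate}
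\item $Z$ is an Eckardt plane or a corner;
\item $Z$ is a tube for $\alpha,\beta$, and $\rho_{\alpha\beta}$ is constant on $\Gamma$;
\item $Z$ is ordinary, and $\Gamma$ maps to a point of $\Mcr$;
\item $Z$ is ordinary of type $k$, and $\Gamma$ maps into a $k$-ruling.
\end{enumerate}
\end{lemma}

\begin{proof}
Eckardt planes are rigid. If $Z$ is ordinary or a corner, then $Z^\circ$ is a component of a fiber of an open stratum of $\Yb$ over $\Mcr$. This gives (3). For the rest we use (B), and the fact that a map from a complete variety to an affine variety is constant.

In (4), the ray $r$ over $\Theta$ has $\Delta(r)=\Mo4\times N$. The boundary divisors coming from $\Mo4$ are exactly those over the roots of $\Theta_k$. So the $k$-th coordinate of $\Delta_\Theta$ depends only on $\Mo4$, and the other two only on $N$. Hence $Z^\circ$ is a stratum of a fixed fiber of $N\to\PP^1\times\PP^1$.

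In the same way, the map to $\Delta_\alpha\cap\Delta_\beta$ from the stratum of two pairs, or from $\Delta(H_{\alpha\beta})$, is the projection to a factor $\Mo5$ followed by a finite map. So a corner has $Z^\circ\cong M_{0,4}\times M_{0,4}$. On $\Delta(H_{\alpha\beta})$, the function $\rho_{\alpha\beta}$ has no zeros or poles along the boundary of this factor, so it comes from the remaining $\Mo5\times\Mo4$. For a tube, $Z^\circ$ is a stratum of a fiber of $\rho_{\alpha\beta}$ on this threefold.
\end{proof}

\subsection{The visible cross-ratios}

\begin{proposition}\label{prop:see}
Let $y\in\Phi$ and let $Z$ be a component of $X$.
\begin{enumerate}
\item If $Z$ is the Eckardt plane of $\{l_{14},l_{23},l_{56}\}$, then $\rho$ is visible.
\item If $Z$ is a corner or a tube for $\alpha,\beta$, then $c_T$ is visible whenever $T\perp\alpha$ or $T\perp\beta$. For a tube, possibly after exchanging $\alpha$ and $\beta$, some choice of $\rho_{\alpha\beta}$ is regular and visible.
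\item If $Z$ is ordinary, then $c_T$ is visible for all $T$, except possibly when $y$ lies over some $\Delta_\Theta$, $Z$ has type $k$, and $T\perp\Theta_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m\in T$, and let $F_1,\dots,F_4$ be the four conics defining $c_T$. If some vector of $\Lambda(Z)$ has values $1,1,0,0$ on them, then $c_T$ is visible. Indeed, Lemma~\ref{lem:visible} applies to the product of $(F_1,F_3,F_4)$ and $(F_3,F_1,F_2)$, which is a cross-ratio of the four conics. Such values occur in the following situations.
\begin{enumerate}
\item[(a)] \emph{$T\perp\alpha$ and $\one_P\in\Lambda(Z)$ for a pair $P$ over $\alpha$.} The two lines of $P$ meet the same line of $T$, which we take as $m$.
\item[(b)] \emph{$T\perp\alpha$ and $\one_{\Sigma^+_\alpha}-\one_I\in\Lambda(Z)$, with $I\subseteq\Sigma_\alpha^+\cup\Sigma_\alpha^-$ and $|I|\le2$.} Each line of $T$ meets two lines of $\Sigma_\alpha^+$, and we take $m$ disjoint from the lines of $I$.
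\item[(c)] \emph{$T$ is orthogonal to exactly one root of $\Theta_i$, and $\one_U\in\Lambda(Z)$ for a triple $U$ with differences in $\Theta_i$.} Take $m$ as in (a) for the pair in $U$ over this root. The third line of $U$ is not in the four conics, as otherwise $T\perp\Theta_i$.
\end{enumerate}

(1) This follows from Lemma~\ref{lem:visible} and \eqref{eq:rho}, using the vectors of the three lines.

(2) For a corner we can add $\alpha$ or $\beta$ to $\sigma(Z)$, so (a) applies. For a tube, use the position \eqref{eq:std}. We may assume that the further ray, if any, lies over $\beta$, and that it is $P=\{l_{13},l_{14}\}$ if it is a pair. By (D), we find the following vectors.
\[
\begin{array}{l|l|l}
\text{further ray}&\text{rays added, one at a time}&\text{vectors in }\Lambda(Z)\\\hline
\text{none}&\ell\in J,\ l_{56}&\one_\ell,\ \one_{l_{56}}\\
Q_\beta&\ell\in J,\ \beta&\one_\ell,\ \one_{\Sigma_\beta^+}\\
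\beta&P,\ J\setminus P,\ l_{56},\ Q_\alpha&\one_P,\ \one_{J\setminus P},\ \one_{l_{56}},\ \one_{\Sigma_\alpha^+}-\one_J\\
P&\beta,\ l_{56},\ Q_\alpha&\one_P,\ \one_{l_{56}},\ \one_{\Sigma_\alpha^+}-\one_{J\setminus P}
\end{array}
\]
In each row (a) or (b) applies to both $\alpha$ and $\beta$. Moreover, $\one_P$ separates $F_0$ from $F_1$ for $f_1$ and $f_3$, and each of $\one_{l_{56}},\one_{\Sigma_\beta^+}$ does so for $f_5$. So Lemma~\ref{lem:visible} applies to $\rho$.

(3) Having a constant leading term is a closed condition in a family of components. So $Z$ separates any two conics which are separated by a component of one of its specializations. We use this to pass to an ordinary component over a zero-dimensional stratum of $\Mcr$.

If $\sigma(Z)$ has no ray over a $\Delta_\Theta$, complete its roots to an orthogonal quadruple $\alpha_1,\dots,\alpha_4$, and add the missing roots as rays. There is one exception. If $\sigma(Z)$ has a pair but no ray $Q$, then exactly one missing root $\alpha_i$ is not orthogonal to the pair, and we add $Q_{\alpha_i}$ in its place. If instead $Z$ lies over $\Delta_\Theta$, each factor of $\Theta$ not yet represented has a root which can be added, and we arrive over three roots $\alpha_i\in\Theta_i$. In this case we assume that $Z$ has type $3$.

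Write $Q_i=Q_{\alpha_i}$ and $H=H_{\alpha_1\alpha_2}$. Let $P_{ij}^\pm=J_{\alpha_i\alpha_j}\cap\Sigma_{\alpha_i}^\pm$, which is a pair over $\alpha_j$. Over $\Delta_\Theta$, for $\{i,j\}=\{1,2\}$ let $P_i$ be the pair over $\alpha_i$ orthogonal to $\Theta_3$ and $\alpha_j$. Let $R'$ and $R''$ be the rays of type $A_3^2$ containing $\Theta_1,\Theta_3,P_1$ and $\Theta_2,\Theta_3,P_{12}^+$, respectively. For a ray $R\supseteq\Theta_1\times\Theta_2$, let $P_i^R$ be the pair over $\alpha_i$ in $R$. Up to symmetry, the ordinary simplices are the following, where $r$ is the ray over $\alpha_3$ compatible with $R$.
\[
\begin{array}{l|l}
\text{simplex}&\text{rays added, one at a time}\\\hline
\alpha_1,\alpha_2,\alpha_3,\alpha_4&Q_1,\ Q_2,\ Q_3,\ Q_4\\
Q_1,\alpha_2,\alpha_3,\alpha_4&\alpha_1,\ P^+_{12},\ P^+_{13},\ P^+_{14}\\
Q_1,P^+_{12},\alpha_3,\alpha_4&H,\ \alpha_2,\ P^-_{13},\ P^-_{14}\\\hline
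\alpha_1,\alpha_2,\alpha_3,\Theta_3&Q_1,\ Q_2,\ R'\\
P_1,\alpha_2,\alpha_3,\Theta_3&\alpha_1,\ P_2,\ R'\\
Q_1,\alpha_2,\alpha_3,\Theta_3&\alpha_1,\ P^+_{12},\ R''\\
Q_1,P^+_{12},\alpha_3,\Theta_3&H,\ \alpha_2,\ R''\\
\alpha_1,\alpha_2,r,R&P_1^R,\ P_2^R,\ \Theta_2\\
P_1^R,\alpha_2,r,R&\alpha_1,\ P_2^R,\ \Theta_2
\end{array}
\]
In the first three rows, by \eqref{eq:vectors} the $i$-th added ray gives (a) or (b) for $\alpha_i$. Every triangle is orthogonal to some $\alpha_i$, so we are done. In the other rows, the first two added rays give (a) or (b) for $\alpha_1$ and $\alpha_2$, and the last one gives (c). Every triangle is orthogonal either to some $\Theta_i$ or to exactly one root of each $\Theta_i$, so only the triangles $T\perp\Theta_3$ are left out.
\end{proof}

\subsection{Proof of normality}

\begin{lemma}\label{lem:AG}
The variety $A_G$ is normal and toric. It is smooth if and only if no three vertices of $G$ span exactly two edges. For the $4$-cycle, one of its charts is the variety of $2\times3$ matrices of rank at most one.
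\end{lemma}

\begin{proof}
The charts are generated by the $t_i$ and some of the $t_i/t_j$. The exponents form a totally unimodular system, so they generate a saturated monoid. If no three vertices span exactly two edges, then $G$ is a disjoint union of complete graphs. The fan is then a product of barycentric subdivisions of orthants, which is smooth. If $12,13\in G$ and $23\notin G$, then over $t_4\ne0$ we find the singular chart $t_2u=t_3v$. For the cycle $13,14,23,24$, take the matrix with rows $(t_4,t_1/t_3,t_2/t_3)$ and $(t_3,t_1/t_4,t_2/t_4)$.
\end{proof}

\begin{theorem}\label{thm:normal}
For every admissible $\bb$, the variety $\Mb$ is normal, and each point has a neighborhood analytically isomorphic to an open subset of some $A_G$.
\end{theorem}

\begin{proof}
In each case below we choose $\varphi$ as in Lemma~\ref{lem:zmt}, with $W$ of the required form, and we check that $x$ is isolated in its fiber. If it were not, there would be an irreducible complete curve $\Gamma\subseteq B$ meeting $\Phi$, not contracted in $M^\nu$, on which $\varphi$ is constant. By Lemma~\ref{lem:contract}, it is enough to show that Lemma~\ref{lem:constant} applies to all the components surviving along such a $\Gamma$.

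To follow these components, choose for each component $Z$ of $X$ a local analytic section of $\cX\to M^\nu$ through a general point of $Z$. By Lemma~\ref{lem:compare}, it gives a section $s_Z$ of $\cX^1$ over a neighborhood of $\Phi$, with values in the interiors of the components. Near $\Phi$, every component surviving along $\Gamma$ meets some $s_Z$. The condition that $s_Z$ maps to $\Delta(r)$ is closed. If $r$ is the only ray of the simplex over a boundary divisor $\Delta$ of $\Mcr$, then it is also open along the preimage of $\Delta$. We refer to this as \emph{persistence}. Now fix $y\in\Phi$.

\smallskip\noindent\textbf{Case 1: $X$ is an Eckardt plane.} Say the triangle is $\{l_{14},l_{23},l_{56}\}$. Let $z$ be the coordinate on $l_{56}$ with values $0,\infty,1$ at $l_{14},l_{23},l_{13}$, and put
\[
\varphi=(z(E_5),z(E_6),z(l_{12}),z(l_{34})).
\]
Its entries are conjugate to $\rho^{\pm1}$ under the stabilizer of the triangle, so they are visible. By Lemma~\ref{lem:seven} they generate $\CC(M)$, and $W=(\PP^1)^4$.

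The conics of $|-K_S-l_{56}|$ cut on $l_{56}$ the involution $z\mapsto z(l_{12})z(l_{34})/z$. So the coordinates of the remaining three marked points are monomials in $\varphi$. Hence $\{\varphi=(1,1,1,1)\}$ is the locus where the stable $10$-pointed curve $l_{56}$ has a tail carrying only $l_{14}$ and $l_{23}$. It contains $y$, hence $\Phi$ and $\Gamma$. Along this locus the node of the tail is not smoothed, so an Eckardt point of our triangle remains an Eckardt point. So the condition that $s_X$ lies on the Eckardt plane is open on it. This condition is also closed, since it says that $s_X$ maps to the divisors of the three lines. Therefore, it holds on $\Phi$ and along $\Gamma$, and Lemma~\ref{lem:constant}(1) applies.

\smallskip
In particular, if Case 1 fails at $y$, then it fails at every point of $\Phi$. So from now on each surviving Eckardt plane is attached to a surviving component.

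\smallskip\noindent\textbf{Case 2: $X$ has no ordinary component.} The corners and tubes of $X$ are connected through double curves, and the simplices of two adjacent ones lie in a common simplex. So, by (A), either all the simplices contain the same ray $H_{\alpha\beta}$, or they all contain the same two pairs, over $\alpha$ and $\beta$.

For corners let $\varphi=(a_i,a_i')_{i=1,2,3}$, so that locally $W$ is the variety of $2\times3$ matrices of rank at most one. For tubes add $\rho$ to $\varphi$, so that locally $W$ is $\mathbb{A}^4$ with coordinates $a_1,a_2,a_3,\rho$. These functions are visible by Proposition~\ref{prop:see}(2). By Lemma~\ref{lem:seven} they generate $\CC(M)$, and both $\Phi$ and $\Gamma$ map into $\Delta_\alpha\cap\Delta_\beta$. The ray $H_{\alpha\beta}$ is the only ray over at least one of $\alpha,\beta$, so it persists, and so do the two pairs. Hence Lemma~\ref{lem:constant}(1),(2) apply.

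\smallskip\noindent\textbf{Case 3: $X$ has an ordinary component, and either $y$ lies over no $\Delta_\Theta$ or two types occur.} Then all the $c_T$ are visible. Indeed, if the ordinary component has type $k$, then by Proposition~\ref{prop:see} a component of another type gives the $c_T$ with $T\perp\Theta_k$. For a corner or a tube, this holds because one of its two roots lies in $\Theta_k$.

So $\Phi$ maps to a point of $\Mcr$. Let $G$ be the graph formed by the pairs $\{\alpha,\beta\}$ for which a tube survives at some point of $\Phi$. Let $\varphi$ consist of all the $c_T$ and of a visible $\rho_{\alpha\beta}$ for each edge of $G$. By Lemma~\ref{lem:seven}, locally $W$ is the blow up of $\Mcr$ along the product of the ideals of these $\Delta_\alpha\cap\Delta_\beta$, so it is modeled on $A_G$. A tube surviving along $\Gamma$ comes from an edge of $G$, because lying over $\Delta(H_{\alpha\beta})$ is a closed condition. So Lemma~\ref{lem:constant}(1)--(3) apply.

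\smallskip\noindent\textbf{Case 4: $X$ has an ordinary component, $y$ lies over $\Delta_\Theta$, and all the components have the same type.} We may assume that the type is $3$, that $\Theta_1=\{12,13,23\}$ and $\Theta_2=\{45,46,56\}$, and that the $3$-ruling through the image of $y$ misses $\Delta_{13},\Delta_{23},\Delta_{46},\Delta_{56}$. Then $123,456\in\Theta_3$. Let $[i;I]$ be the cross-ratio of the projections from $p_i$ of the four points indexed by $I$. It is a $c_T$, whose $D_4$ consists of the roots $jk$ and $ijk$ with $j,k\in I$. Put
\[
\varphi=([1;2346],\ [4;1356],\ [4;1236],\ [1;3456]).
\]
These functions are visible by Proposition~\ref{prop:see}(3). They determine $p_2,p_5$ in the frame $p_1,p_3,p_4,p_6$, so $\varphi\colon\Mcr\to(\PP^1)^4$ is birational. Suitably normalized, the first two have zero divisors $\Delta_\Theta+\Delta_{123}$ and $\Delta_\Theta+\Delta_{456}$ near the ruling, and $\Delta_{123}\cap\Delta_{456}=\emptyset$. The last two restrict to the first two coordinates of $\Delta_\Theta$. As the fibers of $\varphi$ are connected, the ruling is a fiber. So $\Phi$ and $\Gamma$ map into it, and by persistence all the components have type $3$ along them.

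If no tube survives over $\Phi$, we conclude with $W=(\PP^1)^4$ by Lemma~\ref{lem:constant}(1),(4). Otherwise the tubes are for the roots $12,45$, and we add a visible $\rho_{12,45}$ to $\varphi$. Near the ruling, the last two coordinates, suitably normalized, are equations of $\Delta_{12}$ and $\Delta_{45}$. So $\rho_{12,45}^{\pm1}$ is their ratio times a unit. This unit descends to $(\PP^1)^4$, because it is defined near a whole fiber. So $W$ is locally the blow up of $(\PP^1)^4$ along a smooth surface, and Lemma~\ref{lem:constant}(1),(2),(4) apply.
\end{proof}

\section{Smoothness of the moduli space}\label{sec:smooth}

\subsection{An extension lemma}

It remains to decide which tubes survive. The iteration below is an algebraic form of the one used for the $L^{2/m}$ extension theorem of Berndtsson--P\u{a}un \cite{BP}.

\begin{lemma}\label{lem:extend}
Let $\cS$ be a smooth projective family over a smooth pointed affine curve, whose central fiber $Z$ is a weak del Pezzo surface and whose other fibers lie in $M_\times$. Suppose that the divisor $Z$ is the birational transform of a component of the weight one limit. Suppose also that $\cL=K_\cS+\bb\cD$ is nef on $Z$, and that $\Xi=\bb\cD|_Z$ has simple normal crossing support. Let $\Xi'$ be obtained from $\Xi$ by lowering to $1$ all the coefficients larger than $1$. Then $Z$ survives if and only if $K_Z+\Xi'$ is big.
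\end{lemma}

\begin{proof}
The sections of $\cV$ restrict to sections of $q(K_Z+\Xi)$. They have at most logarithmic poles because $\cV\subseteq\cV^1$. So they are sections of $q(K_Z+\Xi')$, which proves one implication.

Conversely, choose $\Xi''\le\Xi'$ with coefficients less than $1$ and $K_Z+\Xi''$ big. It is enough to show that every nonzero section $\bar s$ of $q(K_Z+\Xi'')$ lifts to $\cV$. View $\bar s$ as a section of $q\cL|_Z$, so that $(Z,\Xi-\frac1q\dv\bar s)$ is sub-klt. It lifts to a section $s$ of $q\cL$, since nef line bundles on $Z$ have no $H^1$. Let $\mu(s)$ be the minimum of the orders of the form $s$ along the components of the stable limit of weight $\bb$. The order along a component with valuation $v$ is $qa(v)+v(s)$, where $a(v)$ is the log discrepancy with respect to $(\cS,Z+\bb\cD)$. If $\mu(s)\ge0$, then $s$ is a section of $\cV$.

Suppose that $\mu(s)<0$. For a small rational $\epsilon>0$, let $\Psi=\bb\cD+\frac{q-1-\epsilon}{q}\dv s$. Then $q\cL-(K_\cS+Z+\Psi)\equiv\epsilon\cL$ is relatively nef and big. Also $\bar s$ lies in the multiplier ideal $\mathcal{J}(Z,\Psi|_Z)$, because $(Z,\Psi|_Z-\dv\bar s)$ is sub-klt. Consider the adjoint sequence
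\[
0\to\mathcal{J}(\cS,\Psi)(-Z)\to\mathrm{adj}_Z(\cS,\Psi)\to\mathcal{J}(Z,\Psi|_Z)\to0.
\]
By Nadel vanishing \cite[Sections~9.4--9.5]{Laz}, $\bar s$ lifts to a section $s'$ of $q\cL\otimes\mathrm{adj}_Z(\cS,\Psi)$. So $v(s')\ge\frac{q-1-\epsilon}{q}v(s)-a(v)$, which means that
\[
qa(v)+v(s')\ge\Bigl(1-\frac1q\Bigr)\bigl(qa(v)+v(s)\bigr)-\frac\epsilon qv(s).
\]
Only finitely many $v$ are involved, so $\mu(s')>\mu(s)$ for small $\epsilon$. As $\mu$ is an integer, we conclude after finitely many steps.
\end{proof}

\subsection{Proof of the smoothness criterion}

From now on, $\bb$ is admissible and $b_\ell>\frac19$ for all $\ell$.

\begin{proposition}\label{prop:heavy}
Consider a smoothing whose limit $y\in\Mt$ lies over $\Delta_\alpha\cap\Delta_\beta$, with $\rho_{\alpha\beta}(y)$ general. Then $X^1_y$ has exactly one tube for $\alpha,\beta$, and it survives if and only if $\{\alpha,\beta\}$ is heavy.
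\end{proposition}

\begin{proof}
Use the position \eqref{eq:std}, and write $b_{ij}$ for the weight of $l_{ij}$. After relabeling by the Weyl group of $\{\alpha,\beta\}^\perp$, we may assume that $L=K_S+\bb D$ is nonnegative on
\[
A=h-e_1-e_2-e_5,\qquad O=e_5-e_6,\qquad A'=h-e_3-e_4-e_5.
\]
Keep $p_1,\dots,p_4$ fixed along the smoothing.

By (C) a tube exists, and it has no further ray over $\alpha$ or $\beta$ because $\rho(y)\ne0,\infty$. So it contains curves of the four lines of $J$, with $l_{13}$ meeting $l_{24}$ and $l_{14}$ meeting $l_{23}$. Hence any three of the four linear forms defining these lines in $\PP^2$ have leading terms with algebraically independent ratios. The four forms satisfy a linear relation with constant nonzero coefficients, so they have the same order along the tube. Therefore the tube is the transform of the central fiber of the constant family of planes. In particular, it is unique.

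The cross-ratios $[1;2345]$ and $[1;2346]$ degenerate on $\Delta_\beta$, and $[3;1245]$ and $[3;1246]$ degenerate on $\Delta_\alpha$. So $p_5$ and $p_6$ tend to $o=l_{12}\cap l_{34}$. The line $l_{56}$ tends to a general line through $o$, because $\rho(y)$ is general. Blowing up the sections $p_1,\dots,p_6$ in this order, we obtain a family $\cS$ whose central fiber $Z$ is a weak del Pezzo surface. Its negative curves are the $(-2)$-curves $A,O,A'$, and the $(-1)$-curves $E_1,\dots,E_4,E_6,l_{56}$ together with the lines of $J$. These $13$ curves have simple normal crossings and generate the effective cone. So Lemma~\ref{lem:extend} applies.

Decomposing the $27$ classes in terms of these curves gives $\Xi$. The lines of $J$ and $l_{56}$ keep their weights. For $i\le4$, the coefficient of $E_i$ is $\gamma_i=\bb(\Sigma_i\setminus J)>\frac49$, where $\Sigma_i$ is the one among $\Sigma_\alpha^\pm,\Sigma_\beta^\pm$ containing $E_i$. The coefficient of $E_6$ is $\gamma_6=\bb(\{E_5,E_6,l_{12},l_{34},C_5,C_6\})>\frac23$. Each of $A,O,A'$ lies in the limit of at least $11$ lines, so it has coefficient $1$ in $\Xi'$. Put $\gamma_i'=\min(1,\gamma_i)$.

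The degrees of $K_Z+\Xi'$ on the nef classes $h-e_5$ and $h-e_i$, $i\le4$, are $\bb(J)-1$ and $b_{56}+\gamma_i'+\bb(\Sigma_i\cap J)-1$. So bigness implies that $\{\alpha,\beta\}$ is heavy.

Conversely, suppose that it is heavy. For $l_{ij}\in J$, let $l_{i'j'}$ be the line of $J$ meeting it. We claim that there are numbers $x_{ij}\le b_{ij}$, indexed by $J$, such that
\begin{equation}\label{eq:ineq}
\begin{array}{ll}
\text{(i) }x(J)>1,&\text{(ii) }x(J)+\gamma_6'>1+b_{56},\\[2pt]
\text{(iii) }b_{56}+\gamma'_i+x(\Sigma_i\cap J)>1,\quad&\text{(iv) }x_{i'j'}+b_{56}+\gamma_i'+\gamma_j'>1+x_{ij}.
\end{array}
\end{equation}
For $x_{ij}=b_{ij}$, heaviness gives (i) and (iii). Also (ii) follows from (i) if $\gamma_6\ge1$, and it is the inequality $L\cdot l_{56}>0$ otherwise. If $\gamma_i,\gamma_j\le1$, then (iv) is the inequality $L\cdot l_{ij}>0$. So, if (iv) fails for $ij$, one of $\gamma_i',\gamma_j'$ equals $1$ and $b_{ij}>b_{i'j'}+b_{56}+\frac49$. Then $b_{ij}>\frac23$ and $b_{i'j'},b_{56}<\frac49$. For each such $ij$ we put $x_{ij}=\frac23$ instead. Then (i) and (iii) still hold by the lower bounds on the weights and on the $\gamma_i$, and (ii) holds because $\frac53>\frac{13}9$. The left side of (iv) exceeds $\frac53$ for both $ij$ and $i'j'$, while the right side is at most $\frac53$. This proves the claim.

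By (i), (iii), and (iv), we can choose $x_A,x_{A'}$ with sum $3-x(J)-b_{56}$ and
\begin{align*}
x_A&<\min(1,\ 1+\gamma_1'-x_{13}-x_{14},\ 1+\gamma_2'-x_{23}-x_{24}),\\
x_{A'}&<\min(1,\ 1+\gamma_3'-x_{13}-x_{23},\ 1+\gamma_4'-x_{14}-x_{24}).
\end{align*}
The divisor $x_Al_{12}+x_{A'}l_{34}+b_{56}l_{56}+\sum_Jx_{ij}l_{ij}$ on $\PP^2$ has degree $3$. Its crepant pullback $\Xi_0\equiv-K_Z$ has coefficient $2-x(J)$ on $O$, coefficient $1+b_{56}-x(J)$ on $E_6$, coefficient $x_A+x_{13}+x_{14}-1$ on $E_1$, and similarly on $E_2,E_3,E_4$. So $\Xi_0\le\Xi'$, with strict inequality except possibly on $J$ and $l_{56}$. Decreasing these five coefficients slightly and increasing $x_A$ makes all the inequalities strict. Then $K_Z+\Xi'\equiv\Xi'-\Xi_0$ is a positive combination of the $13$ curves, so it is big.
\end{proof}

\begin{theorem}\label{thm:smooth}
Part (3) of Theorem~\ref{thm:main} holds. Moreover, every singularity of every $A_G$ occurs on $\Mb$ for a nonempty open set of weights.
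\end{theorem}

\begin{proof}
Take a constant weight $\frac19+\epsilon$ smaller than all the $b_\ell$. By \cite[Theorem~1.5]{GKS}, the normalized compactification for this weight is $\Mcr$. In Cases 1, 2, and 4 of the proof of Theorem~\ref{thm:normal}, the map $W\dashrightarrow\Mcr$ is not regular at $\varphi(x)$, because $\varphi$ contracts an Eckardt divisor, a copy of $\Delta_\alpha\cap\Delta_\beta$, or a copy of a ruling. So for this weight we are always in Case 3. Surviving components still survive when the weights increase, hence we are always in Case 3 for $\bb$ too. The local description in that case gives birational morphisms
\[
\Mt\to\Mb\to\Mcr.
\]
The blow up $M'$ in the statement is normal by Lemma~\ref{lem:AG}, and it also lies between $\Mt$ and $\Mcr$. So it is enough to show that $\Mt\to\Mb$ and $\Mt\to M'$ contract the same curves.

The morphism $\Mt\to\Mcr$ is locally toric, so its relative cone of curves is generated by the invariant curves $\Gamma$ in its fibers. These correspond to the walls of barycentric subdivisions. So, among the $\rho_{\alpha\beta}$ for the roots through the image point, exactly one is nonconstant on $\Gamma$, up to inversion. Then $\Gamma$ is contracted in $M'$ exactly when $\{\alpha,\beta\}$ is not heavy.

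If $\{\alpha,\beta\}$ is heavy, then its tube survives at a general point of $\Gamma$ by Proposition~\ref{prop:heavy}. So $\rho_{\alpha\beta}$ is a morphism near the image of this point in $\Mb$ by Proposition~\ref{prop:see}, and $\Gamma$ is not contracted. If it is not heavy, then this tube does not survive, and $\Gamma$ is contracted by Lemmas~\ref{lem:constant} and \ref{lem:contract}. So $\Mb=M'$, and the smoothness criterion follows from Lemma~\ref{lem:AG}. For a constant weight $c$, all the orthogonal pairs are heavy if $c>\frac14$, and none is otherwise.

Finally, fix $G$ and an orthogonal quadruple $\alpha_1,\dots,\alpha_4$. The six sets $J_{\alpha_i\alpha_j}$ are disjoint. Give weight $\frac3{10}$ to the lines of $J_{\alpha_i\alpha_j}$ for $ij\in G$, and $\frac15$ to all the others. This vector and all the nearby ones are admissible, since each line meets ten others. For them, the heavy pairs in the quadruple are the edges of $G$. So, over a neighborhood of the point $\bigcap_i\Delta_{\alpha_i}$, the morphism $\Mb\to\Mcr$ is modeled on $A_G\to\mathbb{A}^4$.
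\end{proof}

\subsection{Concluding remarks}

\begin{remark}
Give one line weight $b$ and the others weight $c$, with $\frac19<c\le b$, as in \cite{Kim}. Admissibility means that $10c>1+b$. Together with $b+3c>1$, this forces $c>\frac17$. So a pair is heavy exactly when $\bb(J_{\alpha\beta})>1$, and the moduli space changes along $b+3c=1$ and $c=\frac14$. These are the walls where the coarse moduli space changes in \cite{Kim}. A line lies in at most one of the six sets $J_{\alpha_i\alpha_j}$ of an orthogonal quadruple, so $\Mb$ is smooth for all these weights.
\end{remark}

\begin{remark}
If some weight is at most $\frac19$, Theorem~\ref{thm:main} gives fineness, normality, and the possible singularities, but we do not give inequalities on $\bb$ that decide smoothness. Also, our results concern the closure of $M_\times$ in the stack of stable pairs. We make no claim about the obstruction spaces of the pairs, or about other components of that stack.
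\end{remark}

\end{document}
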